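\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\restrict}{\upharpoonright}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\DMIN}{\mathrm{DMIN}}
\newcommand{\Q}{\mathcal{Q}}

\begin{document}
\title{Kolmogorov complexity and the degrees\\ of minimal indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\MIN^*$ be the set of indices that are minimal up to finite differences of the functions they compute. Schaefer asked in 1998 whether $\MIN^*$ computes the halting problem for every acceptable numbering. We show that it does not, as Teutsch had conjectured. In fact, a set is computable from $\MIN^*$ for every acceptable numbering iff it is recursive, and $\MIN^*$ can be generalized low. The same holds for indices that are minimal with respect to many-one equivalence, Turing equivalence, or Turing equivalence of $n$th jumps. In each case the auxiliary oracle in the known completeness theorem cannot be lowered by one jump. The answer to Schaefer's question is obtained through Kolmogorov complexity: these sets are always complex, but for a suitable numbering they fail to compute strings of prescribed length and even moderate complexity relative to a low oracle.
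\end{abstract}

\section{Introduction}

\noindent
A program can be minimal in a strict or in a liberal sense. In the strict sense, no smaller index computes the same function. Meyer \cite{Meyer} showed that the set of these indices has the Turing degree of $\emptyset''$, whichever acceptable numbering is used. In the liberal sense, no smaller index computes a function that agrees with the given one on almost all arguments. The subject of this paper is the Turing degree of the resulting set $\MIN^*$, and of its relatives for coarser equivalence relations.

\begin{definition}
Fix a standard numbering $\psi_0,\psi_1,\ldots$ of the partial recursive functions, with domains $W_0,W_1,\ldots$. A uniformly partial recursive sequence $\varphi_0,\varphi_1,\ldots$ is an \emph{acceptable numbering} if there is a recursive $t$ with $\varphi_{t(x)}=\psi_x$ for all $x$. For an equivalence relation $\sim$ on the partial recursive functions, let
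\[
\MIN^\sim_\varphi=\{j:\forall i<j\,[\varphi_i\not\sim\varphi_j]\}.
\]
We write $\MIN^*_\varphi$ when $\sim$ is equality on almost all arguments. We write $\DMIN^*_\varphi$, $\MIN^m_\varphi$ and $\MIN^{T(n)}_\varphi$ when $\sim$ says, respectively, that the domains differ finitely, are many-one equivalent, or have Turing equivalent $n$th jumps.
\end{definition}

\noindent
Schaefer \cite{Schaefer} proved the first, and Teutsch \cite{Teutsch} the other two, of the following equivalences, which hold for every acceptable $\varphi$:
\begin{equation}\label{known}
\begin{gathered}
\MIN^*_\varphi\oplus\emptyset'\equiv_T\emptyset''',\qquad
\MIN^m_\varphi\oplus\emptyset''\equiv_T\emptyset''',\\
\MIN^{T(n)}_\varphi\oplus\emptyset^{(n+2)}\equiv_T\emptyset^{(n+4)}.
\end{gathered}
\end{equation}
Schaefer asked whether $\emptyset'$ can be removed from the first one, that is, whether $\MIN^*_\varphi$ always computes the halting problem; see also \cite{Fortnow}. Teutsch \cite[Conjecture A.2.1]{Thesis} conjectured a negative answer and raised the corresponding problem for the other sets. The partial results point the other way. Teutsch \cite{Teutsch} built a numbering for which the auxiliary oracles are not needed. Jain, Stephan and Teutsch \cite{JST} showed that $\DMIN^*_\varphi\equiv_T\emptyset'''$ whenever $\varphi$ has the Kolmogorov property, meaning that every other numbering has a linearly bounded translation into $\varphi$. Stephan and Teutsch \cite{ST} obtained numberings with incomplete sets of shortest descriptions, but their results concern truth-table reducibility.

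We settle these problems. None of the auxiliary oracles in (\ref{known}) can be lowered by one jump (Corollary~\ref{cor:main}). Moreover, once the oracle is lowered, the minimal indices add no information to it that is independent of the numbering (Theorem~\ref{th:cone}).

Theorem~\ref{th:compress} is stated in terms taken from Kjos-Hanssen, Merkle and Stephan \cite{KMS}. They showed that an oracle escapes the Recursion Theorem iff it computes strings of high Kolmogorov complexity. They also showed that the stronger oracles, namely the PA-complete ones and those above $\emptyset'$, are recognized by prescribing the \emph{lengths} of these strings. Sets of minimal indices always pass the first test. We construct numberings for which they fail a test of the second kind that $\emptyset'$ passes.

Two tools are needed for this. The Recursion Theorem lets us control the \emph{number} of minimal indices in a block of indices, although we cannot control which indices these are. Ramsey's Theorem then makes a given computation insensitive to everything about the block except this number. The output of the computation is therefore described by the few bits of the oracle that precede the block.

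\section{Counting equivalence classes}

\noindent
Only two properties of the equivalence relation will matter. We write $x\sim y$ for $\psi_x\sim\psi_y$, and $W^X_x$ for the $x$th set r.e.\ in $X$.

\begin{definition}
The relation $\sim$ \emph{has switches} if there is $d\geq 1$ such that $x\sim y$ is a $\Sigma^0_d$ relation and, for every $\Sigma^0_d$ set $D$, some recursive $f$ satisfies
\[
f(x)\sim f(y)\iff x\in D\wedge y\in D\qquad\text{for all }x\neq y.
\]
It is \emph{$Y$-precomplete} if for every partial $Y$-recursive $\delta$ there is a recursive $f$ with $f(x)\sim\delta(x)$ for all $x$ in the domain of $\delta$. The pair $(\sim,Z)$ is \emph{suitable} if $\sim$ has switches and is $Z'$-precomplete.
\end{definition}

\noindent
If $(\sim,Z)$ is suitable, then so is $(\sim,\emptyset)$. A $\Sigma^0_d$ equivalence relation $\sim$ is \emph{$\Sigma^0_d$-complete} if for every $\Sigma^0_d$ equivalence relation $E$ on $\omega$ there is a recursive $f$ with $xEy\Leftrightarrow f(x)\sim f(y)$. Such a relation has switches, since one can take for $E$ the relation ``$x=y$ or $x,y\in D$''.

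\begin{theorem}[Fokina, Friedman and Nies \cite{FFN}; Ianovski, Miller, Ng and Nies \cite{IMNN}]\label{th:complete}
On the indices of r.e.\ sets, many-one equivalence is $\Sigma^0_3$-complete and Turing equivalence is $\Sigma^0_4$-complete.
\end{theorem}

\noindent
The recursive sets form three many-one degrees, which it is convenient to merge. Let $x\sim_m y$ mean that $W_x\equiv_m W_y$ or that both sets are recursive. The minimal indices for $\sim_m$ differ from $\MIN^m_\varphi$ by two elements, so the Turing degree is unaffected.

The precompleteness statements below are the known facts behind the generalized fixed-point theorems of Arslanov and of Jockusch, Lerman, Soare and Solovay; see \cite{JLSS}. We prove them in the form needed.

\begin{pro}\label{pro:examples}
The following pairs $(\sim,Z)$ are suitable.
\begin{enumerate}
\item[\rm(1)] Almost equality of functions, or of their domains, with $Z=\emptyset$.
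\item[\rm(2)] The relation $\sim_m$, with $Z=\emptyset'$.
\item[\rm(3)] The relation $W_x^{(n)}\equiv_T W_y^{(n)}$, with $Z=\emptyset^{(n+1)}$, for every $n\geq0$.
\end{enumerate}
\end{pro}

\begin{proof}
(1): Both relations are $\Sigma^0_3$. Given a $\Sigma^0_3$ set $D$, take a recursive $h$ such that $x\in D$ iff $W_{h(x)}$ is cofinite. Let $\psi_{f(x)}(\langle y,z\rangle)$ be $0$ if $y\neq x$ or $z\in W_{h(x)}$, and undefined otherwise. For $x\neq y$, the functions $\psi_{f(x)}$ and $\psi_{f(y)}$ are almost equal iff $x,y\in D$, and the same holds for their domains.

If $\delta$ is partial $\emptyset'$-recursive, there is a recursive $p$ with $\lim_s p(x,s)=\delta(x)$ whenever $\delta(x)$ is defined. For such $x$, the function $s\mapsto\psi_{p(x,s)}(s)$ is almost equal to $\psi_{\delta(x)}$, and its index can be computed from $x$.

(2): The relation is $\Sigma^0_3$. Given a $\Sigma^0_3$ set $D$, call $\langle x,c\rangle$ and $\langle y,c'\rangle$ equivalent if $c=c'$ and either $x=y$ or $x,y\in D$. Let $f$ reduce this relation to many-one equivalence. At most three of its classes are sent to recursive sets. Hence there is a $c$ such that no $W_{f(\langle x,c\rangle)}$ is recursive, and $x\mapsto f(\langle x,c\rangle)$ provides the switches.

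Let $\delta$ be partial $\emptyset''$-recursive. Its graph is $\Sigma^0_3$, so there is a recursive $h$ such that $\delta(x)=y$ iff $W_{h(x,y,z)}$ is infinite for some $z$. Enumerate a set $V_x$ as follows. For each $c=\langle y,z\rangle$ and each stage $s$ at which $W_{h(x,y,z)}$ gains an element, put into $V_x$ all $\langle c,t\rangle$ with $t\in W_{y,s}$ and all $\langle c',t\rangle$ with $c'>c$ and $t\leq s$.

Suppose $\delta(x)$ is defined, and let $c=\langle y,z\rangle$ be least with $W_{h(x,y,z)}$ infinite. Then $y=\delta(x)$. The columns of $V_x$ before $c$ are finite, column $c$ differs finitely from $W_y$, and all later columns are full. So either $V_x$ and $W_y$ are both recursive, or $V_x\equiv_m W_y$.

(3): Put $X=\emptyset^{(n)}$, and let $x\approx y$ mean $W^X_x\oplus X\equiv_T W^X_y\oplus X$. By Theorem~\ref{th:complete} relativized to $X$, this relation on indices is $\Sigma^0_{n+4}$-complete. Here an $X$-recursive reduction can be replaced by a recursive one, because the enumeration of $W^X_x$ has access to $X$. The construction of $V_x$, relativized to $X$, shows that $\approx$ is $X''$-precomplete.

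There are recursive functions $h_1,h_2$ with
\[
W^X_{h_1(x)}\oplus X\equiv_T W_x^{(n)}\quad\text{and}\quad
W_{h_2(x)}^{(n)}\equiv_T W^X_x\oplus X.
\]
The first exists because $W_x^{(n)}$ is uniformly $\Sigma^0_{n+1}$ and computes $X$. The second is the $n$th iterate of the function in the uniform Sacks Jump Theorem \cite[VIII.3]{Soare}, which gives a recursive $h$ with $(W^Y_{h(x)}\oplus Y)'\equiv_T W^{Y'}_x\oplus Y'$ for all $x$ and $Y$.

By $h_1$, the relation in (3) is $\Sigma^0_{n+4}$, and by $h_2$ it is $\Sigma^0_{n+4}$-complete. Given a partial $X''$-recursive $\delta$, take a recursive $f$ with $f(x)\approx h_1(\delta(x))$ on the domain of $\delta$. Then $h_2\circ f$ witnesses precompleteness.
\end{proof}

\noindent
Suppose that finitely many indices have been placed in a numbering and that a further index $\beta$ has to be included. We cannot decide whether $\beta$ represents a new class. Nor can we produce indices that are certain to represent new classes, as this would contradict the Recursion Theorem. The next result uses the Recursion Theorem to keep the number of new classes within a prescribed set all the same.

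\begin{pro}\label{pro:count}
Let $\sim$ have switches. Given indices $\alpha_1,\ldots,\alpha_k,\beta$, a number $m$, and a set $G\subseteq\{1,\ldots,m\}$ with at least $2k+2$ elements, one can compute indices $\gamma_1,\ldots,\gamma_m$ such that the number of classes which meet $\{\beta,\gamma_1,\ldots,\gamma_m\}$ but not $\{\alpha_1,\ldots,\alpha_k\}$ belongs to $G$.
\end{pro}

\begin{proof}
Let $s_0<\cdots<s_{2k+1}$ be the least elements of $G$. For an arbitrary tuple $\gamma=(\gamma_1,\ldots,\gamma_m)$, define three numbers:
\begin{itemize}
\item $u\leq k$ counts the classes that meet $\{\alpha_1,\ldots,\alpha_k\}$;
\item $v\leq k+1$ counts the classes that meet $\{\alpha_1,\ldots,\alpha_k,\beta\}$ but contain no $\gamma_t$;
\item $w$ counts the classes that meet $\{\gamma_1,\ldots,\gamma_m\}$.
\end{itemize}
The number to be placed in $G$ is $w+v-u$. So it suffices to achieve $w=\ell(u,v)$, where
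\[
\ell(u,v)=s_{u+v}+u-v.
\]
The function $\ell$ is nondecreasing in both arguments. Its values lie between $\ell(0,0)=s_0\geq1$ and $\ell(k,k+1)=s_{2k+1}-1<m$.

Let $d$ be as in the definition of switches. The statements $u\geq u'$ and $v\geq v'$ are finite disjunctions of finite conjunctions of inequivalences, so they are $\Pi^0_d$. By monotonicity, $t<\ell(u,v)$ holds iff $u\geq u'$ and $v\geq v'$ for one of the finitely many pairs $(u',v')$ with $t<\ell(u',v')$. Hence $t\geq\ell(u,v)$ is a $\Sigma^0_d$ statement about $t$, $\gamma$ and the given data.

Let $D$ consist of the triples $\langle p,y,t\rangle$ such that $p$ codes data as in the proposition, $\psi_y(0)$ converges to the code of an $m$-tuple $\gamma$, and $t\geq\ell(u,v)$ for these data and this tuple. Then $D$ is $\Sigma^0_d$; let $f$ provide the switches for $D$. By the Recursion Theorem with parameters, we can compute from $p$ an index $y$ such that $\psi_y(0)$ codes the tuple given by
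\[
\gamma_t=f(\langle p,y,t\rangle),\qquad t=1,\ldots,m.
\]
For this tuple and $t\neq t'$, we have $\gamma_t\sim\gamma_{t'}$ iff $t,t'\geq\ell(u,v)$. So the $\gamma_t$ with $t<\ell(u,v)$ lie in $\ell(u,v)-1$ distinct classes, and the remaining ones, of which there is at least one, lie in one further class. Thus $w=\ell(u,v)$.
\end{proof}

\section{Blocks and selections}

\noindent
We now divide the positive integers into rapidly growing intervals $I_i=[a_i,a_{i+1})$, called \emph{blocks}. The division depends on an order function $g$, that is, a recursive, nondecreasing and unbounded function. Let $a_0=1$. Given $a_i$, let $n_i$ be the least $n\geq1$ with $g(n)\geq2a_i$, and put
\[
q_i=2^{n_i2^{a_i}},\qquad r_i=2^{a_i+2},\qquad m_i=(2a_i+2)\,q_i^{r_i}.
\]
Let $h_i(0)=m_i+1$. By the finite Ramsey Theorem, there is a least number $h_i(r+1)$ with the following property. Whenever the subsets of size at most $m_i$ of a set with at least $h_i(r+1)$ elements are coloured with $q_i$ colours, there is a subset with $h_i(r)$ elements within which the colour of a set depends only on its size. Finally, let $a_{i+1}=a_i+h_i(r_i)+1$. All these numbers can be computed from $i$ and $r$.

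We write $M\restrict a$ for $M\cap[0,a)$, and also for the corresponding string of length $a$.

\begin{definition}
A \emph{choice} for block $i$ is a pair $(H,G)$ with $H\subseteq I_i-\{a_{i+1}-1\}$ and $G\subseteq\{1,\ldots,m_i\}$ such that
\[
|H|\geq h_i(r)\quad\text{and}\quad |G|\geq(2a_i+2)\,q_i^{r}
\]
hold for $r=0$. It \emph{has rank $r$} if they hold for $r$. A set $P$ \emph{fits} $(H,G)$ if $P\subseteq H$ and $|P|\in G$. A choice $(H',G')$ \emph{refines} $(H,G)$ if $H'\subseteq H$ and $G'\subseteq G$.

A \emph{selection} is a sequence $S=(S_i)_{i\in\omega}$ in which $S_i$ is a choice for block $i$. A set $M\subseteq\omega$ \emph{fits} $S$ if $M\cap I_i$ fits $S_i$ for all $i$. Refinement of selections is defined block by block.
\end{definition}

\noindent
A choice of rank $r$ also has every smaller rank. The \emph{full} selection, in which all $H$ and $G$ are as large as possible, has rank $r_i$ in block $i$. Some set fits each choice, so every initial segment that fits the first $j$ choices of $S$ extends to a set that fits $S$. The selections form a recursively bounded product of finite sets, which is compact.

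The next argument, which works downward from the last block, is the usual way of proving partition theorems for products of rapidly growing finite sets; compare \cite{DLT}.

\begin{pro}\label{pro:ramsey}
Let $e<j$, let $F:\{0,1\}^{a_j}\to\{0,1\}^{n_e}$, and let $S$ be a selection with rank $\rho_i+1$ in block $i$ for $e\leq i<j$. Then there are a refinement $\tilde S$ of $S$ and a map $T:\{0,1\}^{a_e}\to\{0,1\}^{n_e}$ such that
\begin{itemize}
\item $\tilde S$ has rank $\rho_i$ in block $i$ for $e\leq i<j$, and agrees with $S$ elsewhere;
\item $F(M\restrict a_j)=T(M\restrict a_e)$ for all $M$ that fit $\tilde S$.
\end{itemize}
\end{pro}

\begin{proof}
Put $F_j=F$. For $i=j-1,\ldots,e$ in turn, we define $\tilde S_i$ and a map $F_i$ on the subsets of $[0,a_i)$. Let $S_i=(H,G)$. Colour each $P\subseteq H$ by the map $X\mapsto F_{i+1}(X\cup P)$, where $X\subseteq[0,a_i)$. Since $n_e\leq n_i$, there are at most $q_i$ colours.

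There is $H'\subseteq H$ with $h_i(\rho_i)$ elements within which the colour of a set of size at most $m_i$ depends only on that size. There is then $G'\subseteq G$ with $|G'|\geq|G|/q_i$ such that all sizes in $G'$ give the same colour. Let $\tilde S_i=(H',G')$, and let $F_i$ be this colour. If $M\cap I_i$ fits $\tilde S_i$, then $F_{i+1}(M\restrict a_{i+1})=F_i(M\restrict a_i)$. So $T=F_e$ is as required.
\end{proof}

\noindent
Selections are useful because the minimal indices can be made to fit them.

\begin{pro}\label{pro:realize}
Let $(\sim,Z)$ be suitable, let $S\leq_T Z'$ be a selection, and let $R$ be an infinite recursive set. There is an acceptable numbering $\varphi$ such that $\MIN^\sim_\varphi\cap I_i$ fits $S_i$ for $i\in R$ and is empty for $i\notin R$.
\end{pro}

\begin{proof}
Let $R=\{i_0<i_1<\cdots\}$, and let $c_x$ be the last element of $I_{i_x}$. We define a total function $\delta\leq_T Z'$ block by block. Put $\delta(0)=0$, and put $\delta(j)=0$ for all $j\in I_i$ with $i\notin R$.

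Now let $i=i_x$ and $S_i=(H,G)$. Apply Proposition~\ref{pro:count} with $k=a_i$, the indices $\delta(0),\ldots,\delta(a_i-1)$ as $\alpha_1,\ldots,\alpha_k$, and with $\beta=x$, $m=m_i$ and $G$. On the first $m_i+1$ elements of $H$, let $\delta$ take the values $\beta,\gamma_1,\ldots,\gamma_{m_i}$. Put $\delta(c_x)=x$, and let $\delta$ be $0$ on the rest of $I_i$.

By precompleteness, there is a recursive $f$ with $f(j)\sim\delta(j)$ for all $j$. Define $\varphi_{c_x}=\psi_x$, and $\varphi_j=\psi_{f(j)}$ for all other $j$. This numbering is acceptable, with translation $x\mapsto c_x$, and $\varphi_j\sim\psi_{\delta(j)}$ for all $j$.

No $j>0$ with $\delta(j)=0$ is minimal. Neither is $c_x$, since $\delta$ already takes the value $x$ at an earlier place. So for $i\notin R$ the block $I_i$ contains no minimal index, and for $i\in R$ all its minimal indices lie in $H$. In the latter case there is exactly one for each class that meets $\{\beta,\gamma_1,\ldots,\gamma_{m_i}\}$ but not $\{\alpha_1,\ldots,\alpha_k\}$. Hence their number is in $G$.
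\end{proof}

\section{Complex sets of minimal indices}

\noindent
Let $C^Y$ denote plain Kolmogorov complexity relative to $Y$. Following \cite{KMS}, a set $A$ is \emph{complex} if $C(A\restrict n)$ is bounded below by an order function. Sets of minimal indices are always complex, even relative to $Z'$. The proof adapts the argument of \cite[Theorem 2.3]{KMS}; Teutsch and Zimand \cite{TZ} give a similar bound for individual minimal indices.

\begin{pro}\label{pro:complex}
Let $(\sim,Z)$ be suitable, let $\varphi$ be acceptable, and let $A=\MIN^\sim_\varphi$. Then there is an order function $g$ with $C^{Z'}(A\restrict n)\geq g(n)$ for all $n$.
\end{pro}

\begin{proof}
Let $U$ be the universal machine with oracle $Z'$. By precompleteness and acceptability, there is a recursive $t$ such that $\varphi_{t(p)}\sim\varphi_j$ whenever $U(p)$ is a string whose last $1$ is at position $j$. If $U(p)=A\restrict n$, then this $j$ is minimal, so $j\leq t(p)$. For $k\geq1$, let $d(k)=\max\{t(p):|p|<k\}$.

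Switches for the empty set give a recursive sequence of $\varphi$-indices of pairwise inequivalent functions. Let $b$ be recursive and strictly increasing, with $b(k)$ larger than the first $d(k)+2$ of these indices. Then $A$ has an element above $d(k)$ and below $b(k)$. Hence $C^{Z'}(A\restrict n)\geq k$ for all $n\geq b(k)$. Let $g(n)$ be the largest $k$ with $b(k)\leq n$, or $0$ if there is none.
\end{proof}

\noindent
The order function in this proposition depends on the numbering. If it is fixed first, the bound can be defeated for everything that the minimal indices compute.

From now on, $\Phi_0,\Phi_1,\ldots$ is an effective list of the Turing functionals in which each one occurs infinitely often. A computation of at most $j$ steps queries only numbers below $j$. With oracle $M\oplus Z$, it therefore depends only on $M\restrict a_j$ and $Z$.

\begin{theorem}\label{th:compress}
Let $(\sim,Z)$ be suitable and let $g$ be an order function. There are an acceptable numbering $\varphi$ and a set $L\geq_T Z$ with $L'\equiv_T Z'$ such that every function $F\leq_T\MIN^\sim_\varphi\oplus Z$ with $F(n)\in\{0,1\}^n$ for all $n$ satisfies
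\[
C^L(F(n))<g(n)\quad\text{for infinitely many }n.
\]
\end{theorem}

\begin{proof}
Use the blocks determined by $g$. Consider pairs $(S,T)$, where $S$ is a selection and $T$ is a sequence of maps $T_e:\{0,1\}^{a_e}\to\{0,1\}^{n_e}$. Call such a pair \emph{$j$-correct} if the following holds for all $e<j$ and all $M$ that fit $S$: if $\Phi_e^{M\oplus Z}(n_e)$ outputs a string of length $n_e$ within $j$ steps, then this string is $T_e(M\restrict a_e)$.

This condition involves only the first $j$ entries of $S$ and $T$, and $Z$ can decide it. So the pairs that are $j$-correct for all $j$ form a recursively bounded $\Pi^0_1(Z)$ class.

First we show that this class is nonempty. Since $(j+1)$-correct pairs are $j$-correct, it suffices by compactness to find a $j$-correct pair for each $j$. Start with the full selection. For $e=0,\ldots,j-1$ in turn, apply Proposition~\ref{pro:ramsey} to the map that sends $M\restrict a_j$ to $\Phi_e^{M\oplus Z}(n_e)$ if this is a string of length $n_e$ produced within $j$ steps, and to $0^{n_e}$ otherwise. Let $T_e$ be the map obtained. Block $i$ is refined at most $i+1\leq r_i$ times, so its rank suffices. Later refinements only shrink the class of sets that fit, and so they preserve what was achieved for smaller $e$. With arbitrary $T_e$ for $e\geq j$, the resulting pair is $j$-correct.

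Second, by the Low Basis Theorem \cite{JS} relative to $Z$, the class has a member $(S,T)$ such that $L=S\oplus T\oplus Z$ satisfies $L'\equiv_T Z'$. In particular $S\leq_T Z'$. Proposition~\ref{pro:realize} with $R=\omega$ gives an acceptable $\varphi$ such that $A=\MIN^\sim_\varphi$ fits $S$.

Third, let $F$ be as in the statement. For each of the infinitely many $e$ with $F=\Phi_e^{A\oplus Z}$, we have $F(n_e)=T_e(A\restrict a_e)$. The length of the string $A\restrict a_e$ determines $e$, so this string is a description of $F(n_e)$ relative to $L$. Hence there is a constant $c$ such that, for all sufficiently large such $e$,
\[
C^L(F(n_e))\leq a_e+c<2a_e\leq g(n_e).
\]
Since $n_e$ tends to infinity, the theorem follows.
\end{proof}

\noindent
This answers Schaefer's question and its analogues.

\begin{cor}\label{cor:main}
Each of the following holds for some acceptable numbering $\varphi$.
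\begin{enumerate}
\item[\rm(1)] $\emptyset'\not\leq_T\MIN^*_\varphi$.
\item[\rm(2)] $\emptyset'\not\leq_T\DMIN^*_\varphi$.
\item[\rm(3)] $\emptyset''\not\leq_T\MIN^m_\varphi\oplus\emptyset'$.
\item[\rm(4)] $\emptyset^{(n+2)}\not\leq_T\MIN^{T(n)}_\varphi\oplus\emptyset^{(n+1)}$, for any given $n\geq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{th:compress} with $g(k)=k$ to the corresponding pair $(\sim,Z)$ from Proposition~\ref{pro:examples}. Let $F(k)$ be the first string of length $k$ with $C^L(F(k))\geq k$. Then $F\leq_T L'\equiv_T Z'$, while the theorem gives $F\not\leq_T\MIN^\sim_\varphi\oplus Z$. Hence $Z'\not\leq_T\MIN^\sim_\varphi\oplus Z$.
\end{proof}

\begin{remark}
Together with (\ref{known}), the corollary determines how many jumps must be joined to the minimal indices to guarantee completeness for all acceptable numberings: one for $\MIN^*$, two for $\MIN^m$, and $n+2$ for $\MIN^{T(n)}$. It also shows that the theorem of Jain, Stephan and Teutsch \cite{JST} on $\DMIN^*$ becomes false if the Kolmogorov property is replaced by acceptability.
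\end{remark}

\begin{remark}
Take $Z=\emptyset$ and $g(n)=\lfloor n/2\rfloor$ in Theorem~\ref{th:compress}. A set $X$ that is Martin-L\"of random relative to $\emptyset'$ is also random relative to $L$, so $C^L(X\restrict n)\geq n/2$ for almost all $n$. Thus $\MIN^*_\varphi$ need not compute any such set, although it is always complex relative to $\emptyset'$.
\end{remark}

\section{Characterizing the sets computed from minimal indices}

\noindent
One may ask whether some weaker set than the halting problem can be recovered from $\MIN^*$ for all acceptable numberings. The next theorem shows that only the recursive sets can. Its proof combines Proposition~\ref{pro:ramsey} with the forcing by $\Pi^0_1$ classes of Jockusch and Soare \cite{JS}, and ends with an argument of the kind used for minimal pairs.

\begin{theorem}\label{th:cone}
Let $(\sim,Z)$ be suitable and let $B\not\leq_T Z$. Then there is an acceptable numbering $\varphi$ such that $A=\MIN^\sim_\varphi$ satisfies
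\[
B\not\leq_T A\oplus Z\qquad\text{and}\qquad(A\oplus Z)'\equiv_T A\oplus Z'.
\]
\end{theorem}

\begin{proof}
Use the blocks determined by any order function. We construct, recursively in $Z'$, a selection $S$ and maps $T_e:\{0,1\}^{a_e}\to\{0,1\}$ such that every $M$ that fits $S$ has the following properties:
\begin{itemize}
\item[(a)] for all $e$, we have $e\in(M\oplus Z)'$ iff $T_e(M\restrict a_e)=1$;
\item[(b)] if $B\leq_T Z'$, then $B\not\leq_T M\oplus Z$.
\end{itemize}
The proof has three parts: the conditions, the construction, and the passage to numberings.

First, the conditions. The construction has stages $e=0,1,\ldots$, and stage $e$ consists of at most $2^{a_e+1}$ steps, after which $S_e$ is fixed. At each moment of stage $e$ we hold an index of a nonempty $\Pi^0_1(Z)$ class $\Q$ of selections, the current \emph{condition}. All its members begin with $S_0,\ldots,S_{e-1}$ and have rank $r_i-t$ in every block $i\geq e$, where $t$ is the number of steps taken so far. The first condition contains only the full selection. Since $\sum_{d\leq e}2^{a_d+1}<r_e$, these ranks remain positive.

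Let $\Q^-$ be the class of selections that refine a member of $\Q$, begin with $S_0,\ldots,S_{e-1}$, and have rank $r_i-t-1$ in every block $i\geq e$. As a projection of a recursively bounded $\Pi^0_1(Z)$ class, it is $\Pi^0_1(Z)$, with an index computable from that of $\Q$. Each step replaces $\Q$ by a nonempty $\Pi^0_1(Z)$ subclass of $\Q^-$.

Let $\sigma\in\{0,1\}^{a_e}$ fit $S_0,\ldots,S_{e-1}$. A selection \emph{forces} a property $\theta$ if $\theta(M)$ holds for all $M$ that fit the selection and satisfy $M\restrict a_e=\sigma$. Proposition~\ref{pro:ramsey} gives the following.
\begin{itemize}
\item[$(*)$] If $j>e$ and $\theta(M)$ depends only on $M\restrict a_j$, then some member of $\Q^-$ forces $\theta$ or forces its negation.
\end{itemize}

Second, the construction. At stage $e$ we go through the strings $\sigma$ just described and perform the following steps for each of them. For the other strings of length $a_e$, the value of $T_e$ is $0$.

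\emph{The jump step.} Let $\theta(M)$ say that $e\in(M\oplus Z)'$, and let $\theta_j(M)$ say that this is seen within $j$ steps. The members of $\Q^-$ that force $\neg\theta$ form a $\Pi^0_1(Z)$ class. If it is nonempty, it becomes the new condition and we put $T_e(\sigma)=0$.

Otherwise, by compactness, there is $j>e$ such that no member of $\Q^-$ forces $\neg\theta_j$, and $Z'$ can find such a $j$. By $(*)$, the $\Pi^0_1(Z)$ class of members of $\Q^-$ that force $\theta_j$ is nonempty. It becomes the new condition and we put $T_e(\sigma)=1$.

\emph{The avoidance step}, performed only if $B\leq_T Z'$. For $x\in\omega$ and $v\in\{0,1\}$, let $\Q_{x,v}$ consist of the members of $\Q^-$ that force that $\Phi_e^{M\oplus Z}(x)$ does not converge to $v$. These classes are uniformly $\Pi^0_1(Z)$.

For no $x$ are both classes empty. Indeed, suppose $\Q_{x,0}$ is empty. By compactness, there is $j>e$ such that no member of $\Q^-$ forces that $\Phi_e^{M\oplus Z}(x)$ fails to converge to $0$ within $j$ steps. By $(*)$, some member forces convergence to $0$, and this member lies in $\Q_{x,1}$.

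If $\Q_{x,B(x)}$ were empty for every $x$, then $B(x)$ would be the unique $v$ with $\Q_{x,v}$ empty. Emptiness is r.e.\ in $Z$, so this would give $B\leq_T Z$. Hence $Z'$ can find an $x$ with $\Q_{x,B(x)}$ nonempty, and this class becomes the new condition.

At the end of stage $e$, use $Z'$ to find a choice $S_e$ for block $e$ that occurs in a member of $\Q$, and restrict $\Q$ to the members with this choice.

To verify (a) and (b), let $\Q$ be any condition that occurs in the construction. Every member of a later condition refines a member of $\Q$. So for each $j$, the choices $S_0,\ldots,S_{j-1}$ refine the first $j$ choices of some member of $\Q$. By compactness, $S$ refines a member of $\Q$, and every $M$ that fits $S$ also fits this member. Thus $M$ has the properties forced at stage $e$ for $\sigma=M\restrict a_e$. The jump steps give (a), and the avoidance steps give (b).

Third, the numberings. For $p\in\{0,1\}$ and $N\subseteq\omega$, let
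\[
\pi_pN=\{0\}\cup\bigcup_{i\equiv p\ (\mathrm{mod}\ 2)}(N\cap I_i).
\]
Apply Proposition~\ref{pro:realize} twice, with $R$ the set of even and of odd numbers. This gives two acceptable numberings, with sets of $\sim$-minimal indices $A_0$ and $A_1$, such that $M=A_0\cup A_1$ fits $S$ and $A_p=\pi_pM$.

Both sets satisfy the assertion about the jump. Extend $A_p$ to a set $N$ by adding, in each block $i$ of the other parity, the first set that fits $S_i$. Then $N$ fits $S$, $\pi_pN=A_p$ and $N\leq_T A_p\oplus Z'$. By (a),
\[
(A_p\oplus Z)'\leq_T(N\oplus Z)'\leq_T N\oplus Z'\leq_T A_p\oplus Z',
\]
and the reverse reduction is trivial.

It remains to show that $B\not\leq_T A_p\oplus Z$ for at least one $p$. If $B\leq_T Z'$, this follows from (b), since $A_p\leq_T M$. So let $B\not\leq_T Z'$, and suppose that $B=\Phi_c^{A_0\oplus Z}=\Phi_d^{A_1\oplus Z}$. Choose $e$ such that, for all $N$, we have $e\in(N\oplus Z)'$ iff there is an $x$ on which $\Phi_c^{\pi_0N\oplus Z}$ and $\Phi_d^{\pi_1N\oplus Z}$ converge to different values. Let $\sigma=M\restrict a_e$. By (a), $T_e(\sigma)=0$.

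Let $N$ be any set that fits $S$ and satisfies $N\restrict a_e=\sigma$. Then $\pi_0N\cup A_1$ also fits $S$ and begins with $\sigma$. By (a) for this set, $\Phi_c^{\pi_0N\oplus Z}(x)$ equals $\Phi_d^{A_1\oplus Z}(x)=B(x)$ whenever it converges. So $B(x)$ can be computed from $S\oplus Z$ by searching for an initial segment of such an $N$ on which $\Phi_c^{\pi_0N\oplus Z}(x)$ converges. The search succeeds because $N=M$ is a candidate. This gives $B\leq_T Z'$, a contradiction.
\end{proof}

\begin{cor}\label{cor:char}
For every set $B$ and every $n\geq0$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(1)] $B$ is recursive.
\item[\rm(2)] $B\leq_T\MIN^*_\varphi$ for every acceptable $\varphi$.
\item[\rm(3)] $B\leq_T\DMIN^*_\varphi$ for every acceptable $\varphi$.
\item[\rm(4)] $B\leq_T\MIN^m_\varphi$ for every acceptable $\varphi$.
\item[\rm(5)] $B\leq_T\MIN^{T(n)}_\varphi$ for every acceptable $\varphi$.
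\end{enumerate}
Furthermore, $B\leq_T\MIN^m_\varphi\oplus\emptyset'$ for every acceptable $\varphi$ iff $B\leq_T\emptyset'$, and $B\leq_T\MIN^{T(n)}_\varphi\oplus\emptyset^{(n+1)}$ for every acceptable $\varphi$ iff $B\leq_T\emptyset^{(n+1)}$.
\end{cor}

\begin{proof}
Clearly (1) implies the other conditions. The converses follow from Theorem~\ref{th:cone} with $Z=\emptyset$, since each relation in Proposition~\ref{pro:examples} forms a suitable pair with $\emptyset$. The last two statements follow from the same theorem with $Z=\emptyset'$ and $Z=\emptyset^{(n+1)}$.
\end{proof}

\begin{remark}
Theorem~\ref{th:cone} and Schaefer's equivalence in (\ref{known}) give an acceptable numbering with
\[
(\MIN^*_\varphi)'\equiv_T\MIN^*_\varphi\oplus\emptyset'\equiv_T\emptyset'''.
\]
For this numbering, $\MIN^*_\varphi$ is generalized low: it has to be jumped once more to reach the degree that it has outright for some other numberings.
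\end{remark}

\end{document}
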